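\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\LL}{\mathcal L}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Fefferman's theorem with one strictly pseudoconvex domain]
{Fefferman's theorem in almost complex manifolds with only one strictly
pseudoconvex domain}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $f$ be a diffeomorphism from a strictly pseudoconvex almost complex domain
$(D,J)$ onto a smooth relatively compact domain $D'$. Gaussier and Sukhov proved
that $f$ is smooth up to the boundary if $f_*(J)$ is smooth up to the boundary
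and $(D',f_*(J))$ is strictly pseudoconvex. We remove the last condition in real
dimension four. In every dimension we remove it when $f_*(J)$ is tamed by a
symplectic form near $\partial D'$, and when $\partial D'$ contains no entire
curve.
\end{abstract}

\maketitle

\section*{Introduction and main results}

A basic problem of complex geometry is to decide to what extent the interior of
a manifold determines its boundary. Fefferman~\cite{fe} proved that
biholomorphisms between smooth bounded strictly pseudoconvex domains in $\C^n$
are smooth up to the boundary. Bell~\cite{be} then showed that it is enough for
\emph{one} of the two smooth domains to be strictly pseudoconvex, and his method
was carried over to Stein manifolds in~\cite{bbc}. For domains in $\C^n$ the
invariance of strict pseudoconvexity is now known with $C^{2,\alpha}$
boundaries, by work of Qin~\cite{qi}; see Zimmer~\cite{zi} for convex targets.
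On the other hand, Barrett~\cite{ba} found biholomorphic smooth domains in
complex manifolds whose boundaries are inequivalent. So some convexity
assumption on one of the domains is necessary.

The arguments of \cite{be,bbc,qi} rely on the Bergman kernel, which is not
available in an almost complex manifold. There, Fefferman's theorem was proved
by Coupet, Gaussier and Sukhov~\cite{cgs} in real dimension four and by Gaussier
and Sukhov~\cite{gs2} in general. Blanc-Centi~\cite{bc} treated proper maps and
finite smoothness. All these results assume that \emph{both} domains are
strictly pseudoconvex. The results that we know for weakly pseudoconvex domains
require a plurisubharmonic defining function, together with either finite
type~\cite{ber} or an a priori $C^2$ extension of the map~\cite{ds}.

\vskip 0.1cm
In this paper we make no assumption on the Levi form of the target. Throughout,
$D$ and $D'$ are smooth relatively compact domains in real manifolds of
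dimension $2n\geq4$. The domain $D$ carries an almost complex structure $J$,
smooth on $\bar D$, for which $\partial D$ is strictly pseudoconvex, and
$f:D\to D'$ is a smooth diffeomorphism. We say that $f$ \emph{extends} if it
extends to a smooth diffeomorphism $\bar D\to\bar D'$.

\begin{theorem}\label{main}
$(a)$ In real dimension four, $f$ extends if and only if $f_*(J)$ extends
smoothly to $\bar D'$.

$(b)$ In any dimension, $f$ extends if $f_*(J)$ extends smoothly to $\bar D'$
and is tamed along $\partial D'$ by a symplectic form defined near
$\partial D'$.
\end{theorem}

No relation between $f$ and the symplectic form is required in $(b)$.
Theorem~\ref{main} follows from a criterion valid in all dimensions. An
\emph{entire curve} is a nonconstant pseudoholomorphic map defined on $\C$. A
complex tangent vector of $\partial D'$ is \emph{null} if the Levi form vanishes
on it.

\begin{theorem}\label{crit}
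Assume that $J'=f_*(J)$ extends smoothly to $\bar D'$. Then $\partial D'$ is
pseudoconvex, and the set $W$ of points where it is not strictly pseudoconvex is
nowhere dense in $\partial D'$. Moreover the following conditions are
equivalent:

$(i)$ $f$ extends;

$(ii)$ $W$ is empty;

$(iii)$ $\partial D'$ contains no entire curve;

$(iv)$ on some neighborhood of $W$ in $\partial D'$ there is a closed two-form
$\Omega$ such that $\Omega(v,J'v)>0$ for every null vector $v\neq0$.
\end{theorem}

The equivalence of $(i)$ and $(ii)$ is the theorem of~\cite{gs2}, and we use it.
The new implications are $(iv)\Rightarrow(iii)\Rightarrow(ii)$. For integrable
structures we obtain the following statement, which we have not found in the
literature beyond the Stein case.

\begin{corollary}
A biholomorphism from a smooth relatively compact strictly pseudoconvex domain
onto a smooth relatively compact domain in any complex surface, or in any
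K\"ahler manifold, extends to a smooth diffeomorphism of the closures.
\end{corollary}

These statements are global. The classical map $(z,w)\mapsto(zw,w)$ sends the
unbounded domain $\{\operatorname{Re}w>|zw|^2\}$ biholomorphically onto the
Siegel domain. The boundary of the former is a smooth hypersurface which
contains the line $\{w=0\}$. We expect that part $(a)$ of Theorem~\ref{main}
holds in every dimension, but we do not prove this. By Theorem~\ref{crit}, a
counterexample would have $n\geq3$ and an entire curve in $\partial D'$, and
would admit no form as in $(iv)$.

\vskip 0.1cm
Section one collects known facts. Section two contains our main tool, a
logarithmic subharmonicity property of the model Kobayashi metric and of its
dual. Section three gives estimates near $\partial D'$. In section four we prove
$(iii)\Rightarrow(ii)$ and the density statement. As in~\cite{zi,qi}, a null
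direction is detected by a wrong growth exponent along the normal, although here
the exponent is obtained in a different way. Theorem~\ref{crit} is proved in
section five and Theorem~\ref{main} in section six. These last two sections use
Ahlfors' length-area argument and the duality between closed forms and positive
cycles introduced by Sullivan~\cite{su}. Positive currents carried by the weakly
pseudoconvex points also appear in the work of Sibony~\cite{sib}.

\section{Preliminaries}

Smooth means $C^\infty$, and $c,C$ denote positive constants which may change
from line to line. We write $\zeta=x+iy$, $\DD_s=\{|\zeta|<s\}$, $\DD=\DD_1$ and
$\DD^+=\DD\cap\{y>0\}$. Every almost complex manifold $(M,J)$ is given a
Hermitian metric $|\cdot|$, and $TM$ is viewed as a complex vector bundle. A
structure smooth on the closure of a domain is extended to a neighborhood of it.

\subsection{The Levi form}
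For a real function $r$ put
$$
d^cr=-dr\circ J,\qquad \partial r=\tfrac12(dr+i\,d^cr),\qquad
\LL r(v)=dd^cr(v,Jv).
$$
Where $dr\neq0$, the complex tangent bundle of the level sets of $r$ is
$H=\ker\partial r$, and their Levi form is the restriction of $\LL r$ to $H$. A
\emph{disc} is a map $\sigma$ from a disc of $\C$ to $M$ such that
$\sigma_y=J\sigma_x$; we write $\sigma'=\sigma_x$. Then
\begin{equation}\label{lap}
\Delta(r\circ\sigma)=\LL r(\sigma'),\qquad\text{and}\qquad
\Delta\sigma=O(|\sigma'|^2)\ \text{ in local coordinates.}
\end{equation}
Let $N(X,Y)=[JX,JY]-J[JX,Y]-J[X,JY]-[X,Y]$ be the Nijenhuis tensor. For sections
of $H$ we have $dd^cr(X,Y)=-d^cr([X,Y])$ and $dr([X,Y])=0$. Hence
\begin{equation}\label{nij}
dd^cr(v,e)-dd^cr(Jv,Je)=d^cr(N(v,e))\qquad (v,e\in H).
\end{equation}

\subsection{Local existence of discs}
The next lemma is standard; see \cite{nw,si,ir}. Its constants are uniform for
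smooth compact families of structures.

\begin{lemma}\label{discs}
Given a compact set $K\subset M$ and $A>0$, there are $s_0,C>0$ with the
following properties.

$(a)$ If $w\in K$ and $v,e\in T_wM$ have length at most $A$, there is a disc
$\sigma$ on $\DD_{s_0}$ with $\sigma(0)=w$, $\sigma'(0)=v$,
$\nabla_x\sigma'(0)=e$ and $\|\sigma\|_{C^3}\leq C$.

$(b)$ Let $\sigma:\DD\to K$ be a disc with $|\sigma'|\leq A$. Its derivatives of
each order are uniformly bounded on $\DD_{1/2}$. If
$\dist(w,\sigma(0))\leq s_0$, there is a disc $\tilde\sigma$ on $\DD_{s_0}$ with
$\tilde\sigma(0)=w$ and
$\|\tilde\sigma-\sigma\|_{C^1}\leq C\dist(w,\sigma(0))$.
\end{lemma}

We recall the reason for the existence statements. After dilations, discs are
the solutions of $\sigma_{\bar\zeta}+a(\sigma)\overline{\sigma_\zeta}=0$, where
$a$ is small in the $C^5$ norm. Add to $\sigma$ the Cauchy transform of
$a(\sigma)\overline{\sigma_\zeta}$, and subtract the holomorphic polynomial of
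degree two which restores the $x$-derivatives of order at most two at $0$. This
operator is $C^1$-close to the identity on a ball of $C^{3,1/2}$, and discs
correspond under it to holomorphic maps. One concludes by the inverse function
theorem.

\subsection{Strictly pseudoconvex points}
We use two results of Gaussier and Sukhov. The first is
\cite[Theorem~1]{gs1}, in the local form given in the remark following its
proof; see also~\cite{ir}. The second is \cite[Theorem~0.1]{gs2}.

\vskip 0.1cm
\noindent{\bf Proposition A.} {\it Let $p$ be a strictly pseudoconvex boundary
point of a smooth domain $G=\{\varrho<0\}$ in an almost complex manifold. There
are a neighborhood $U$ of $p$ and a constant $C$ such that every disc
$\sigma:\DD\to G$ with $\sigma(0)\in U$ satisfies
$$
\frac{|\sigma'(0)|^2}{|\varrho(\sigma(0))|}
+\frac{|\partial\varrho(\sigma'(0))|^2}{|\varrho(\sigma(0))|^2}\leq C.
$$}

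\noindent{\bf Theorem B.} {\it In the setting of the introduction, $f$ extends
if and only if $f_*(J)$ extends smoothly to $\bar D'$ and $(D',f_*(J))$ is
strictly pseudoconvex.}

\section{Holomorphic sections along discs}

Identify $TM$ with $T^{1,0}M$. For vector fields $Z,V$ of type $(1,0)$, the
formula $\bar\partial_{\bar Z}V=[\bar Z,V]^{1,0}$ defines a Cauchy--Riemann
operator on $TM$; see~\cite{ga}. It is the $(0,1)$ part of a unique Hermitian
connection $\nabla$, which induces connections on the dual bundle and on the
exterior powers. A section $s$ along a disc is called \emph{holomorphic} if
$\nabla_{\bar\zeta}s=0$. This notion depends only on $J$, so it is preserved by
biholomorphisms. Since a disc has complex dimension one, holomorphic frames
exist locally along it.

Fix a defining function $\rho$ of $D$, strictly plurisubharmonic near
$\partial D$, and put $\delta=-\rho$. Choose $\delta_0$ so small that on
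$\{0\leq\delta\leq\delta_0\}$ the function $\rho$ is strictly plurisubharmonic
and has no critical point, and that Proposition~A holds there with a single
constant. On the collar $\mathcal C=\{0<\delta\leq\delta_0\}$ define the
Hermitian norm
$$
\|v\|^2=\frac{|v|^2}{\delta}+\frac{|\partial\rho(v)|^2}{\delta^2}.
$$
The dual norm on complex linear forms is also denoted by $\|\cdot\|$.

\begin{proposition}\label{logsh}
Let $E,E'$ be smooth Hermitian bundles with Hermitian connections over
$\overline{\mathcal C}$, and let $P:E\to E'$ be a smooth complex linear bundle
map. There are $A,B>0$ such that, for every disc $\gamma$ in $\mathcal C$ and
every section $s$ of $\gamma^*E$ with $\nabla_{\bar\zeta}s=0$, the function
$$
u=Ae^{B\rho}|s|^2+\frac{|Ps|^2}{\delta}
$$
has a subharmonic logarithm.
\end{proposition}

\noindent{\bf Proof of Proposition~\ref{logsh}.}
A nonnegative continuous function $u$ has a subharmonic logarithm if
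$|e^{\lambda\zeta}|^2u$ is subharmonic for all $\lambda\in\C$. As $s$ may be
replaced by $e^{\lambda\zeta}s$, it suffices to show that $u$ is subharmonic.
We regard $\rho$ and $\delta$ as functions of $\zeta$ and put
$$
\phi=-\log\delta,\qquad a=Ps,\qquad \Lambda=|\nabla_\zeta s|+|\gamma'||s|.
$$
Strict plurisubharmonicity gives $\rho_{\zeta\bar\zeta}\geq c|\gamma'|^2$.
Therefore $\phi_{\zeta\bar\zeta}\geq|\phi_\zeta|^2+c|\gamma'|^2/\delta$.

We have $\nabla_{\bar\zeta}a=(\nabla_{\bar\zeta}P)s$. By \eqref{lap} and the
boundedness of the curvatures,
$$
|\nabla_\zeta\nabla_{\bar\zeta}a|+|\nabla_{\bar\zeta}\nabla_\zeta a|
\leq C|\gamma'|\Lambda .
$$
It follows that
\begin{align*}
e^{-\phi}(e^\phi|a|^2)_{\zeta\bar\zeta}
&\geq|\nabla_\zeta a|^2+|\nabla_{\bar\zeta}a|^2
-2|\phi_\zeta||a|\,(|\nabla_\zeta a|+|\nabla_{\bar\zeta}a|)\\
&\qquad+(\phi_{\zeta\bar\zeta}+|\phi_\zeta|^2)|a|^2-C|a||\gamma'|\Lambda\\
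&\geq c\,|\gamma'|^2|a|^2/\delta-C|a||\gamma'|\Lambda ,
\end{align*}
where we completed two squares. Multiplying by $e^\phi=1/\delta$ we get
$$
\Big(\frac{|a|^2}{\delta}\Big)_{\zeta\bar\zeta}
\geq c\Big(\frac{|\gamma'||a|}{\delta}\Big)^2
-C\Lambda\,\frac{|\gamma'||a|}{\delta}\geq-C\Lambda^2 .
$$
On the other hand,
$$
(e^{B\rho}|s|^2)_{\zeta\bar\zeta}\geq e^{B\rho}
\Big(|\nabla_\zeta s+B\rho_\zeta s|^2+(cB-C)|\gamma'|^2|s|^2\Big).
$$
For a large fixed $B$ the right side is at least $c\Lambda^2$. We then choose
$A$ large. \qed

\begin{corollary}\label{product}
There are constants $B,C$ such that the following holds along every disc in
$\mathcal C$.

$(a)$ If $s$ is a holomorphic section of $TM$ or of $\Lambda^n_{\C}TM$, then
$\log(e^{B\rho}|s|)$ is subharmonic.

$(b)$ If $V$ and $\xi$ are nonvanishing holomorphic sections of $TM$ and of its
complex dual, then $\log(\|V\|^2\|\xi\|)$ differs by at most $C$ from a
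subharmonic function.
\end{corollary}

\noindent{\bf Proof of Corollary~\ref{product}.}
For $(a)$ take $P=0$. For $(b)$, the choice $PV=\partial\rho(V)$ gives a
function $u_1$ comparable to $\delta\|V\|^2$. Next, with $H=\ker\partial\rho$,
the quantity $\|\xi\|^2$ is comparable to
$\delta\,|\xi_{|H}|^2+\delta^2|\xi|^2$. So the choice $P\xi=\xi_{|H}$ gives a
function $u_2$ comparable to $\|\xi\|^2/\delta^2$. The powers of $\delta$ cancel
in $\log u_1+\frac12\log u_2$. \qed

\section{Boundary estimates}

From now on $J'=f_*(J)$ is smooth on $\bar D'\subset M'$. We put $g=f^{-1}$ and
$\Gamma=\partial D'$. Let $r$ be a defining function of $D'$ and let $\tau=-r$.
On the side of $D'$ the letter $H$ denotes $\ker\partial r$.

Choose $t_0>0$ and diffeomorphisms $\pi_t:\Gamma\to\{\tau=t\}$, smooth in
$t\in[0,t_0]$, with $\pi_0=\mathrm{id}$. Since $g$ is proper, we may assume that
it maps the collar $\mathcal C'=\{0<\tau\leq t_0\}$ into $\mathcal C$. We
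transport $\delta$ and $\|\cdot\|$ to $\mathcal C'$ by $g$; thus
$\|v\|=\|dg(v)\|$, whereas $|v|$ refers to the metric of $M'$. Then
\begin{equation}\label{basic}
|dg(v)|^2\leq\delta\|v\|^2,\qquad |d\log\delta(v)|\leq2\|v\|,\qquad
\varepsilon(t):=\sup_{0<\tau\leq t}\delta\xrightarrow[t\to0]{}0 .
\end{equation}
By Proposition~A,
\begin{equation}\label{schwarz}
\|\sigma'(0)\|\leq C/s\quad\text{for every disc $\sigma:\DD_s\to D'$ centered in
$\mathcal C'$.}
\end{equation}

There is a converse in $D$. Let $z$ be near $\partial D$ and let $v\in T_zD$ with
$|v|=1$. A disc given by Lemma~\ref{discs}$(a)$ tangent to $v$ stays in
$\{0<\delta<2\delta(z)\}$ up to the radius $c\delta(z)$, and up to the radius
$c\sqrt{\delta(z)}$ if $\partial\rho(v)=0$. Splitting a vector into its complex
tangential and normal parts, we obtain:

\vskip 0.1cm
$(*)$ {\it If a seminorm on $T_zD$ is at most $1$ on $\sigma'(0)$ for all discs
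$\sigma:\DD\to\{0<\delta<2\delta(z)\}$ centered at $z$, then it is at most
$C\|\cdot\|$.}

\subsection{Estimates on the target}

\begin{lemma}\label{upper}
The hypersurface $\Gamma$ is pseudoconvex. On $\mathcal C'$ we have
$\tau\leq C\delta$ and
\begin{align}
\|v\|&\leq C|v|/\tau&&\text{for all }v,\label{up1}\\
\|v\|^2&\leq C\Big(\frac{\max(\LL r(v),0)}{\tau}+\tau^{-2/3}\Big)
&&\text{for }v\in H,\ |v|=1.\label{up2}
\end{align}
\end{lemma}

\noindent{\bf Proof of Lemma~\ref{upper}.}
Let $w\in\mathcal C'$ and write $\tau=\tau(w)$. The discs of
Lemma~\ref{discs}$(a)$ centered at $w$ stay in $D'$ up to the radius $c\tau$. So
\eqref{schwarz} gives \eqref{up1}.

Let $v\in H_w$ with $|v|=1$. By \eqref{lap}, a disc tangent to $v$ satisfies
$$
r\circ\sigma=-\tau+\tfrac14\LL r(v)|\zeta|^2+\operatorname{Re}(b\zeta^2)
+O(|\zeta|^3).
$$
Adding a vector $e$ to $\nabla_x\sigma'(0)$ adds $\partial r(e)$ to $b$. Hence
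we may choose $\sigma$ with $b=0$, keeping uniform bounds. Now \eqref{up2}
follows from \eqref{schwarz}.

Suppose that $\LL r(v)<0$ for some $v\in H_p$, $p\in\Gamma$. The same
construction gives discs $\sigma_t$ in $\mathcal C'$, centered at $\pi_t(p)$,
with $r\circ\sigma_t\leq-t-c|\zeta|^2$ on a fixed closed disc. The subharmonic
functions $\rho\circ g\circ\sigma_t$ are at most $-c$ on the boundary circle and
tend to $0$ at the center as $t\to0$. This is impossible, so $\Gamma$ is
pseudoconvex.

The inequality $\tau\leq C\delta$ is the Hopf lemma. Indeed, for small $\tau$
take a disc centered at $w$ with $r\circ\sigma=-\tau-x+O(|\zeta|^2)$. For a
small fixed $s$, it maps $\{|\zeta-s|\leq s+\tau/4\}$ into $\mathcal C'$, and it
maps $\{|\zeta-s|\leq s/2\}$ into a fixed compact subset of $D'$. Comparing
$\rho\circ g\circ\sigma$ with a harmonic function on the annulus between the two
circles, we get $\rho(g(w))\leq-c\tau$. \qed

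\begin{lemma}\label{cont}
Suppose that $w_k\in D'$, $w_k\to p\in\Gamma\setminus W$ and
$g(w_k)\to q\in\partial D$. Then $f(z)\to p$ as $z\to q$.
\end{lemma}

\noindent{\bf Proof of Lemma~\ref{cont}.}
Let $U$ be given by Proposition~A at the point $p$ of $\partial D'$. If $z$ is
near $\partial D$ and $f(z)\in U$, then Proposition~A, $(*)$ and the inequality
$\tau\leq C\delta$ give
$$
|df_z(v)|\leq C\sqrt{\tau(f(z))}\,\|v\|\leq C|v|/\sqrt{\delta(z)} .
$$
Two points of $D$ within distance $\eta$ of $q$ are joined by a path in $D$ with
$\int\delta^{-1/2}ds\leq C\sqrt\eta$: go inward a distance comparable to $\eta$,
go across, and come back. Join $g(w_k)$ to $z$ in this way, with $\eta$ small
and $k$ large. The image of the path under $f$ starts near $p$ and has length at
most $C\sqrt\eta$ as long as it stays in $U$. So it never leaves $U$, and
$\dist(f(z),p)\leq C\sqrt\eta$. \qed

\subsection{Half-discs attached to $\Gamma$}\label{half}
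Let $p\in\Gamma$. Take a small disc through $p$, transverse to $\Gamma$, along
which $TM'$ has a holomorphic frame. Straighten the curve where it meets
$\Gamma$ by a conformal map; this map is smooth up to the boundary by the
Kellogg--Warschawski theorem. We obtain a smooth map
$\varphi:\overline{\DD^+}\to\bar D'$, holomorphic on $\DD^+$ and with
arbitrarily small image, such that
$$
\varphi(0)=p,\qquad cy\leq\tau\circ\varphi\leq Cy .
$$
The bundle $\varphi^*TM'$ and its dual have holomorphic frames which are smooth
on $\overline{\DD^+}$. In these frames sections become maps to $\C^n$.

Let $s$ be a smooth section over $[-1,1]$ and let $m\geq2$. For $a\in[-1,1]$ we
denote by $s_a(\zeta)$ the Taylor polynomial of $s$ at $a$ of degree $m-1$. It
is a holomorphic section, and
\begin{equation}\label{taylor}
\begin{aligned}
s_a(\zeta)-s(x)&=O(y+|\zeta-a|^m),\\
s_a(\zeta)-s_b(\zeta)&=O(|\zeta-a|^m+|\zeta-b|^m).
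\end{aligned}
\end{equation}

Finally let $G=\{|\zeta-a|<R,\ y>\eta\}$, where $a\in\R$ and $0<\eta<t$.
Comparison with a half-disc shows that the harmonic measure $\omega_G$ at the
point $a+it$ satisfies
\begin{equation}\label{hm}
\omega_G\big(\partial G\cap\{|\zeta-a|\geq s\}\big)\leq Ct/s
\qquad(2t\leq s\leq R).
\end{equation}

\section{Levi degenerate points of the target}

\subsection{Degenerate points and entire curves}

\begin{proposition}\label{noentire}
If $\Gamma$ contains no entire curve, then $W$ is empty.
\end{proposition}

\noindent{\bf Proof of Proposition~\ref{noentire}.}
\emph{Step one: a bound for discs near $\Gamma$.} There are $t_1,C>0$ such that
every disc $\sigma:\DD\to\{0<\tau<t_1\}$ satisfies $|\sigma'|\leq C$ on
$\DD_{1/2}$. Otherwise Brody's reparametrization lemma~\cite{br}, together with
the derivative bounds of Lemma~\ref{discs}$(b)$, would produce an entire curve
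in $\Gamma$.

\vskip 0.1cm
\noindent\emph{Step two: the normal component.} We claim that for every integer
$k\geq2$ these discs satisfy
\begin{equation}\label{normal}
|\partial r(\sigma'(0))|\leq C_k\,\tau(\sigma(0))^{1-1/k}.
\end{equation}
Since $\Gamma$ is pseudoconvex, we have
$\LL r(e)\geq-C(\tau|e|^2+|e||\partial r(e)|)$ on $\mathcal C'$. The positive
function $u=\tau\circ\sigma$ therefore satisfies
$\Delta u\leq C(u+|\nabla u|)$ on $\DD_{1/2}$. As in the construction of
Diederich and Forn\ae ss~\cite{df}, a fractional power absorbs the gradient:
$$
\Delta\sqrt u=\frac{\Delta u}{2\sqrt u}-\frac{|\nabla u|^2}{4u^{3/2}}
\leq C\sqrt u .
$$
The mean $\mu(s)$ of $\sqrt u$ on the circle of radius $s$ thus satisfies
$\mu(s)\leq\mu(0)+Cs^2\max_{[0,s]}\mu$. Hence $\mu(s)\leq2\sqrt{u(0)}$ for
$s\leq s_1$, where $s_1\in(0,1/4)$ is fixed.

Let $Q$ be the Taylor polynomial of $u$ at $0$ of degree $k-1$. By step one and
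Lemma~\ref{discs}$(b)$, we have $|u-Q|\leq C_ks^k$ on $\DD_s$ for $s\leq s_1$.
By scaling and compactness in the space of polynomials of degree $k-1$,
$$
s|\nabla Q(0)|\leq C_k\Big(\frac1{\pi s^2}\int_{\DD_s}|Q|^{1/2}\Big)^2
\leq C_k\big(u(0)+s^k\big).
$$
Taking $s=\min(s_1,u(0)^{1/k})$ proves \eqref{normal}.

Apply step one and \eqref{normal}, with $k=24$, to the images under $f$ of the
discs in $(*)$. At all points of $D'$ close to $\Gamma$ we get
\begin{equation}\label{lower}
|v|\leq C\|v\|,\qquad \|\partial r\|\leq C\tau^{23/24}.
\end{equation}
By duality, the first inequality gives $\|\xi\|\leq C|\xi|$ for every linear
form $\xi$.

\vskip 0.1cm
\noindent\emph{Step three: the growth exponent.} Suppose that $p\in W$. Choose a
smooth section $\tilde X$ of $H$ near $p$ in $\bar D'$, with $|\tilde X|=1$,
which is null at $p$. Let $\varphi$ be a half-disc at $p$, so small that
\eqref{lower} holds along it. The smooth function $\LL r(\tilde X)$ is
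nonnegative on $\Gamma$ and vanishes at $p$. Hence along $\varphi$
$$
\LL r(\tilde X)\leq C(x^2+y).
$$
Let $X$ and $\xi$ be the Taylor polynomials at $0$, with $m=6$, of the sections
$\tilde X$ and $\partial r$ over $[-1,1]$. Choose $R<1$ such that $|X|\geq c$
and $|\xi|\geq c$ on $\DD^+\cap\overline{\DD}_R$. For small $t$ put
$G=\{|\zeta|<R,\ y>t^4\}$.

On the segment $I=\{y=t^4,\ |\zeta|<t^{3/4}\}$ we have $|\zeta|^6\leq y$. So
\eqref{taylor} gives $X=\tilde X+O(y)$ and $\xi=\partial r+O(y)$ there. By
\eqref{up1}, \eqref{up2} and \eqref{lower}, on $I$ we have
$$
\|X\|^2\leq C\big(t^{3/2}t^{-4}+t^{-8/3}\big)\leq Ct^{-8/3},\qquad
\|\xi\|\leq Ct^{23/6},
$$
and therefore $\|X\|^2\|\xi\|\leq Ct^{7/6}$. On $\partial G\setminus I$ we have
$\|X\|^2\|\xi\|\leq Ct^{-8}$, and this set has harmonic measure at most
$Ct^{1/4}$ at $it$, by \eqref{hm}.

The sections $dg(X)$ and $\xi\circ df$ are holomorphic along $g\circ\varphi$.
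Corollary~\ref{product}$(b)$ now shows that at the point $it$
$$
\log\big(\|X\|^2\|\xi\|\big)\leq\tfrac76\log t+C+Ct^{1/4}\log(1/t).
$$
But at this point $\|X\|\geq c$ by \eqref{lower}, and $\|\xi\|\geq ct$ by
\eqref{up1}. Thus $t\leq Ct^{7/6}$ for all small $t$, a contradiction. \qed

\subsection{Density of the strictly pseudoconvex points}
In this subsection entire curves in $\Gamma$ are allowed.

\begin{proposition}\label{dense}
The closed set $W$ has empty interior in $\Gamma$.
\end{proposition}

\noindent{\bf Proof of Proposition~\ref{dense}.}
Otherwise there is a nonempty open set $U\subset W$ over which the null vectors
form a complex subbundle $\mathcal N\subset H$ of constant positive rank. We
shrink $U$ when needed.

\vskip 0.1cm
\noindent\emph{Step one: $\mathcal N$ is integrable.} On $\mathcal C$ we have
$$
\|N(v,e)\|\leq C|v||e|/\delta\leq C\|v\|\|e\|.
$$
Since $g$ preserves Nijenhuis tensors, the tensor $N'$ of $J'$ satisfies
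$\|N'(v,e)\|\leq C\|v\|\|e\|$ on $\mathcal C'$.

Let $p\in U$, $v\in\mathcal N_p$ and $e\in H_p$, and suppose that
$N'(v,e)\notin H_p$. Extend $v$ and $e$ to smooth sections of $H$. At $\pi_t(p)$
we have $\LL r(v)=O(t)$. So \eqref{up2} gives $\|v\|\leq Ct^{-1/3}$ and
$\|e\|\leq Ct^{-1/2}$, whence $\|N'(v,e)\|\leq Ct^{-5/6}$. As $H$ and $N'(v,e)$
span the tangent space over $\C$, uniformly for small $t$, every vector $a$ at
$\pi_t(p)$ satisfies $\|a\|\leq Ct^{-5/6}|a|$. By \eqref{basic},
$\log\delta(\pi_t(p))$ remains bounded as $t\to0$, which is absurd.

Hence $N'(v,e)\in H_p$, and \eqref{nij} gives $dd^cr(v,e)=dd^cr(J'v,J'e)$. Since
$v$ is in the kernel of the semidefinite Levi form, we also have
$dd^cr(v,e)+dd^cr(J'v,J'e)=0$. So $\mathcal N$ is the kernel of $dd^cr$
restricted to $H$. In other words, its sections are the sections $X$ of $H$
such that $[X,H]\subset H$. By the Jacobi identity $\mathcal N$ is involutive.
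Thus $U$ is foliated by almost complex submanifolds tangent to $\mathcal N$.

\vskip 0.1cm
\noindent\emph{Step two: $dg$ tends to zero along the leaves.} Let $X$ be a
smooth section of $\mathcal N$ with $|X|=1$. Lemma~\ref{discs}$(a)$, applied in
the leaves, gives discs $\sigma_p$ in $\Gamma$ with $\sigma_p(0)=p$ and
$\sigma_p'(0)=X(p)$, with uniform bounds. Let $\varphi$ be a half-disc with
$\varphi([-1,1])\subset U$. Let $X_a$ be the Taylor polynomials of
$X\circ\varphi$, with $m=2n+2$.

Put $p=\varphi(a)$ and $w=\varphi(a+it)$, with $t$ small. By
Lemma~\ref{discs}$(b)$ there is a disc $\sigma$ of fixed radius, centered at
$w$, with $\|\sigma-\sigma_p\|_{C^1}\leq Ct$. Since $r\circ\sigma_p=0$, we have
$r\circ\sigma\leq-ct+Ct|\zeta|$. So $\sigma$ maps a fixed disc into $D'$, and
$\|\sigma'(0)\|\leq C$ by \eqref{schwarz}. As $X_a(a+it)=\sigma'(0)+O(t)$,
inequality \eqref{up1} gives $\|X_a(a+it)\|\leq C$.

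Consider the functions
$$
F_a=e^{B\rho\circ g\circ\varphi}\,|dg(X_a)|,\qquad
\mu(t)=\sup\{F_a(a+it):|a|\leq\tfrac12-4\sqrt t\}.
$$
We have just shown, in view of \eqref{basic}, that $\mu(t)\to0$ as $t\to0$.

\vskip 0.1cm
\noindent\emph{Step three: the rate of decay.} By Corollary~\ref{product}$(a)$
the functions $\log F_a$ are subharmonic. By \eqref{basic} and \eqref{up1}, we
have $|dg|\leq C/y$ along $\varphi$. Let $|a|\leq\frac12-4\sqrt t$ and put
$G=\{|\zeta-a|<\sqrt t,\ y>t/2\}$.

A point $\zeta=b+it/2$ of the straight side of $G$ satisfies
$|b|\leq\frac12-4\sqrt{t/2}$. So \eqref{taylor} gives
$$
F_a(\zeta)\leq F_b(\zeta)+Ct^{m/2-1}\leq\mu(t/2)+Ct^n .
$$
On the circular side $F_a\leq C/t$, and this side has harmonic measure at most
$C\sqrt t$ at $a+it$. Hence
$$
\mu(t)\leq e^{C\sqrt t\,\log(1/t)}\big(\mu(t/2)+Ct^n\big).
$$
We apply this to $t,t/2,t/4,\dots$. The product of the exponential factors is
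bounded and $\mu(2^{-j}t)\to0$. Therefore $\mu(t)\leq Ct^n$.

It follows that $|\Lambda^n dg|\leq Ct^n\,t^{-(n-1)}=Ct$ at $\varphi(a+it)$, for
$|a|\leq1/4$ and $t$ small. Let $s$ be the image under $\Lambda^ndg$ of a
holomorphic frame of $\Lambda^n_\C\varphi^*TM'$, smooth on $\overline{\DD^+}$.
The subharmonic function $\log(e^{B\rho}|s|)$ tends uniformly to $-\infty$ along
$[-1/4,1/4]$. By the two-constants theorem it is identically $-\infty$. This
contradicts the invertibility of $dg$. \qed

\section{Proof of Theorem~\ref{crit}}

The first two assertions are contained in Lemma~\ref{upper} and
Proposition~\ref{dense}. Conditions $(i)$ and $(ii)$ are equivalent by
Theorem~B. Condition $(ii)$ trivially implies $(iv)$, and $(iii)$ implies $(ii)$
by Proposition~\ref{noentire}. It remains to prove that $(iv)$ implies $(iii)$.

Let $\Omega$ be as in $(iv)$, defined on an open set $O$ with
$W\subset O\subset\Gamma$. Suppose that $h:\C\to\Gamma$ is an entire curve. By
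\eqref{lap} the vectors $h'$ are null. Since the zeros of $h'$ are isolated and
$W$ is closed, we have $h(\C)\subset W$. Put
$$
A(R)=\int_{\DD_R}|h'|^2,\qquad \ell(R)=\int_{|\zeta|=R}|h'|\,|d\zeta| .
$$
The null vectors of length one form a compact set, so
\begin{equation}\label{pos}
\int_{\DD_R}h^*\Omega\geq cA(R).
\end{equation}
The inequality $\ell(R)^2\leq2\pi RA'(R)$ gives
$\int^\infty(\ell/A)^2\,dR/R<\infty$. This is Ahlfors' argument: there are radii
$R_j\to\infty$ with $\ell(R_j)/A(R_j)\to0$.

For $0<t\leq t_0/2$ consider the smooth map
$h_t=g\circ\pi_t\circ h:\C\to\mathcal C$. Its image lies in the compact set
$g(\pi_t(W))$. Below, $C_t$ denotes constants which may depend on $t$ but not on
$R$, while $c$ and $C$ depend on neither.

\vskip 0.1cm
\noindent\emph{Step one: the maps $h_t$ have small energy.} We claim that
\begin{equation}\label{energy}
\int_{\DD_R}|dh_t|^2\leq C\varepsilon(t)A(R)+C_t\,\ell(R).
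\end{equation}
We have $\partial_yh_t=J\partial_xh_t+b$, where
$$
b=dg\big(d\pi_t(J'h')-J'd\pi_t(h')\big).
$$
The vector in parentheses has length at most $Ct|h'|$, because $\pi_0$ is the
identity. So \eqref{up1} and \eqref{basic} give
$|b|^2\leq C\varepsilon(t)|h'|^2$. Since $\rho$ is strictly plurisubharmonic on
$\overline{\mathcal C}$,
$$
dd^c\rho(\partial_xh_t,\partial_yh_t)\geq c|dh_t|^2-C|b|^2 .
$$
By Stokes' formula the integral of the left side over $\DD_R$ is at most
$C_t\,\ell(R)$. This proves \eqref{energy}.

\vskip 0.1cm
\noindent\emph{Step two: a bounded representative of $\Omega$.} Let
$$
V=\{\pi_t(p):p\in O,\ 0<t<t_0\},\qquad
\mathcal U=\bar D\setminus\overline{g(D'\setminus V)} ,
$$
and let $\pi:V\to O$ be the projection $\pi_t(p)\mapsto p$. The set
$\mathcal U$ is open in $\bar D$, and $\mathcal U\cap D=g(V)$. Let $K$ be the
closure in $\bar D$ of the union of the sets $g(\pi_t(W))$, $0<t\leq t_0/2$.

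We show that $K\subset\mathcal U$. Clearly $K\cap D\subset g(V)$. A point
$q\in K\cap\partial D$ is the limit of a sequence $g(w_k)$ with
$\dist(w_k,W)\to0$. Suppose that $q$ is also the limit of a sequence $g(w_k')$
with $w'_k\notin V$. After extraction, $w_k'$ tends to a point
$p\in\Gamma\setminus O$. Lemma~\ref{cont} then gives $w_k=f(g(w_k))\to p$. This
is impossible, since $p\notin W$.

Now $\mathcal U$ is a manifold with boundary whose interior is $g(V)$. The
inclusion $g(V)\subset\mathcal U$ therefore induces an isomorphism in de Rham
cohomology. So on $g(V)$ we may write
$$
f^*\pi^*\Omega=\beta+d\eta ,
$$
where $\beta$ is a smooth two-form on $\mathcal U$ and $\eta$ is a smooth
one-form on $g(V)$. The form $\beta$ is bounded on the compact set $K$, and
$\eta$ is bounded on each set $g(\pi_t(W))$.

\vskip 0.1cm
\noindent\emph{Step three: conclusion.} We have $\pi\circ f\circ h_t=h$. By
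\eqref{pos}, Stokes' formula and \eqref{energy},
$$
cA(R)\leq\int_{\DD_R}h_t^*(\beta+d\eta)
\leq C\varepsilon(t)A(R)+C_t\,\ell(R).
$$
Divide by $A(R)$ and let $R=R_j\to\infty$. We obtain $c\leq C\varepsilon(t)$,
which is false for small $t$. \qed

\section{Proof of Theorem~\ref{main}}

If $f$ extends, then $f_*(J)$ is smooth on $\bar D'$. Conversely, assume that
$J'=f_*(J)$ is smooth on $\bar D'$. It suffices to verify condition $(iv)$ of
Theorem~\ref{crit}. In case $(b)$ we take for $\Omega$ the restriction of the
taming form to $\Gamma$.

In case $(a)$, $\Gamma$ is a three-manifold and $H$ is a field of real planes on
it, oriented by $J'$. Let $p\in W$. Choose an embedded arc in $\Gamma$,
transverse to $H$, having $p$ as an interior point. By Proposition~\ref{dense}
we may perturb it near its endpoints so that these lie outside $W$.

Thicken the arc to an embedded cylinder $[-1,1]\times\overline{\DD}$, with
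coordinates $(s,u)$, in which it is the axis $\{u=0\}$. If the cylinder is thin
enough, the two end discs $\{\pm1\}\times\overline\DD$ are disjoint from $W$,
and $du$ is an isomorphism from each plane of $H$ onto $\C$. Replacing $u$ by
$\bar u$ if necessary, we may assume that these isomorphisms preserve
orientation.

Let $\chi\geq0$ be smooth with compact support in $\DD$ and $\chi(0)>0$. Define
$$
\Omega_p=i\,\chi(u)\,du\wedge d\bar u
$$
in the cylinder, and $\Omega_p=0$ outside it. This form is smooth and closed on
the complement of the two end discs, which is a neighborhood of $W$. It
satisfies $\Omega_p(v,J'v)\geq0$ for all $v\in H$, with strict inequality for
$v\neq0$ near $p$. Since $W$ is compact, a finite sum of such forms satisfies
condition $(iv)$. \qed

\end{document}
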